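\documentclass[reprint,amsmath,amssymb,aps,prb,raggedbottom]{revtex4-2}

\begin{document}

\title{Tolerance-Independent Analog Circuit Emulation of Quantum Gates and Grover's Search Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We design an analog emulator of quantum circuits that needs no matched or calibrated components. Amplitudes are stored as charges on capacitors, and each operation passes a current around a loop until a voltage vanishes. For ideal switches and amplifiers, we prove that a universal gate set is then exact, up to a common scale, for arbitrary capacitances, series resistances and stray capacitances to ground. If the signals are kept bounded by $r$ rounds of rescaling with capacitors of tolerance $\delta<1$, an algorithm with $h$ Hadamard gates has error $O(h\delta^r)$ on any number of qubits. We show that no rescaling sequence of this type achieves a higher power of $\delta$. We also reduce Grover's search over $N$ states from a network with $N^2$ summing inputs to $N+2$ capacitors and one amplifier. For any $N$ and any tolerance, this circuit finds $k$ special states in $O(\sqrt{N/k})$ oracle calls, with the full Grover amplification and with exactly zero signal on all other states. In a summing network, by contrast, one fixed gain error can drive the success probability to zero as $N$ grows. The results are analytical, and no hardware has been built.
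\end{abstract}

\maketitle

\noindent\textbf{I. Introduction}

Quantum algorithms promise large savings in tasks such as factoring \cite{shor} and unstructured search \cite{grover}. They work by arranging for the $N=2^n$ amplitudes of an $n$-qubit register to interfere, so that wrong answers cancel. On physical qubits, decoherence and imperfect control limit how long this interference can be maintained.

Interference is also available in classical electronics, at a cost that grows exponentially with $n$. Quantum gates and dynamics have been mapped onto modulated signals \cite{lacour}, transmission lines \cite{ezawa}, and active analog circuits \cite{cressman,mourya}. A recent scheme moves the exponential cost to the readout and the averaging time, and reaches fidelities above 0.99 in a 2-qubit prototype \cite{castillo}. Grover's Search Algorithm (GSA) has classical versions based on waves \cite{lloyd}, coupled oscillators \cite{sengupta,patel}, elastic collisions \cite{zhang}, and circuit networks \cite{pan}.

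The work closest to ours is that of Feldman, Ghazali, and Rogachev \cite{feldman}. They assigned one line to each computational basis state (CBS), built universal gates from operational amplifiers (op-amps), and ran a 3-qubit GSA with an algorithm success probability (ASP) of up to 99.0\%. They pointed to component tolerance as a source of the remaining errors. The difficulty is a general one. When a matrix element is set by a ratio of components, the error of that ratio returns each time the gate is used. Resonant schemes similarly need matched frequencies \cite{patel}, and static disorder of fixed strength reduces the speedup of continuous-time search to a constant factor \cite{novo}. Larger computations then demand better components.

In this paper, we remove this demand, both for universal gates and for GSA. Our circuit techniques come from analog signal processing. They are ratio-independent charge multiplication \cite{li}, charge transfer terminated by a null \cite{fiorenza}, division by two through iteration \cite{robert}, and the voltage inverter switch of Fettweis and co-workers \cite{fettweis}. Our contribution is the emulator assembled from them, its error bounds, a matching lower bound for rescaling, and a search circuit of linear size with an exact final step. To our knowledge, no earlier analog emulator of universal gates has been shown to reach arbitrary accuracy, at arbitrary size and depth, with uncalibrated components of fixed tolerance.

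\smallskip
\noindent\textbf{II. Quantum Gates}

We begin with the circuit model. Capacitor $j$ holds a charge $q_j$. Its voltage $v_j$ is a continuous, strictly increasing function of $q_j$ that vanishes at $q_j=0$. We say that the capacitors have tolerance $\delta<1$ if every differential capacitance lies between $(1-\delta)C$ and $(1+\delta)C$. The actual values are unknown and are never measured.

In one \textit{step}, switches connect some of the capacitors in a series loop with polarities $\sigma_j=\pm1$. We set $\sigma_j=0$ for the rest. An amplifier senses a signed sum of voltages $\sum_j\tau_jv_j$, with $\tau_j\in\{0,\pm1\}$, and drives current around the loop until this sum settles to zero. By Kirchhoff's current law, the same charge $z$ passes through every element, so
\begin{equation}
q_j\rightarrow q_j+\sigma_jz .
\label{step}
\end{equation}
No current flows at the end of the step, and series resistances therefore have no effect on $z$. We take the switches and amplifiers to be ideal. Charge does not leak and is not injected by switching, and the null is reached exactly. We return to these assumptions in Sec.~IV.

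We call a step a \textit{transfer} if it senses one voltage, and a \textit{balance} if it senses several. A transfer from capacitor $a$, with $\sigma_a=-1$, ends when $a$ is empty. Thus $z=q_a$, and
\begin{equation}
q_a\rightarrow0,\qquad q_j\rightarrow q_j+\sigma_jq_a\quad(j\neq a).
\label{transfer}
\end{equation}
No component value appears in this equation. The sequences of steps that we use are collected in Table~\ref{t1}.

\begin{table}[tb]
\caption{\textbf{Switching sequences.} Signs give the polarities $\sigma_j$. The string of Sec.~III consists of $N$ data capacitors and a reference capacitor.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lll}
Operation & Loop & Nulled voltage\\
\hline
Hadamard & $-a,\ +c,\ +d$ & $v_a$\\
 & $-b,\ +c,\ -d$ & $v_b$\\
Halving round & $-a,\ +b$ & $v_a-v_b$\\
 & $-b,\ -a,\ +c$ & $v_b$\\
Diffusion & $-$string, $+b$ & $v_1+\dots+v_N$\\
 & $-$string, $-b$ & $v_b$\\
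End of search & $-$string & $v_{\rm ref}$
\end{tabular}
\end{ruledtabular}
\end{table}

Our gates are the $\pi/4$ phase shift, the Hadamard gate, and the controlled-NOT, which form a universal set \cite{boykin}. Following the usual exact representation of this set \cite{giles}, we encode the amplitude of CBS $j$ in four charges,
\begin{equation}
\alpha_j=q_{j0}+\zeta q_{j1}+\zeta^2q_{j2}+\zeta^3q_{j3},\qquad \zeta=e^{i\pi/4}.
\label{code}
\end{equation}
Each charge occupies a cell of three capacitors, two of which are empty spares. The state $|0\dots0\rangle$ is prepared by placing an arbitrary charge $q_0>0$ in its first cell. For readout, the charges are transferred in turn to a single linear capacitor, whose value affects only the overall scale.

Since $\zeta^4=-1$, the phase shift $\alpha_j\rightarrow\zeta\alpha_j$ is the rearrangement
\begin{equation}
(q_{j0},q_{j1},q_{j2},q_{j3})\rightarrow(-q_{j3},q_{j0},q_{j1},q_{j2}).
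\end{equation}
It is applied to each CBS in which the active qubit is 1, and it requires only a change of connections. The same is true of any sign flip and, as in Ref.~\cite{feldman}, of the controlled-NOT and Toffoli gates.

For the Hadamard gate, let $a$ and $b$ hold corresponding charges of two CBSs that differ only in the active qubit, and let $c$ and $d$ be spares. We transfer $a$ to $c$ and $d$ with signs $(+,+)$, and then transfer $b$ with signs $(+,-)$. Equation~(\ref{transfer}) gives
\begin{equation}
\begin{bmatrix}q_c\\q_d\end{bmatrix}_{\rm out}
=\begin{bmatrix}1&1\\1&-1\end{bmatrix}
\begin{bmatrix}q_a\\q_b\end{bmatrix}_{\rm in},
\end{equation}
which is $\sqrt2$ times the Hadamard matrix. The emptied capacitors become the new spares. All pairs are processed simultaneously, each by its own amplifier. \textit{A circuit $U$ containing $h$ Hadamard gates thus produces exactly $\alpha=2^{h/2}q_0U|0\dots0\rangle$, for all values of the components.}

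A stray capacitance to ground would divert some charge from a series loop. We can eliminate this effect by carrying out each transfer with two op-amps and a holding capacitor, in the manner of Ref.~\cite{li}. Let $q_j$ now denote the total charge on the top plate of capacitor $j$, including its stray capacitance. First, $a$ is placed in the feedback path of one op-amp, with its top plate at the inverting input. The output voltage $V$ is sampled on the holding capacitor, whose top plate is grounded. That capacitor then replaces $a$ in the feedback path and maintains $V$. From now on, when its top plate is at zero volts, $a$ holds exactly $q_a$ if its bottom plate is at $V$, and nothing if its bottom plate is grounded.

Each target is next placed in the feedback path of the second op-amp. We prepare $a$ in one of its two states, join its top plate to the inverting input, and switch its bottom plate to the other state. By conservation of charge, the target receives $+q_a$ or $-q_a$, as desired. Every top plate involved finishes at zero volts, where its stray capacitance holds no charge, and every bottom plate is driven. Equation~(\ref{transfer}) therefore holds for arbitrary stray capacitances to ground.

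The factor $2^{h/2}$ would eventually saturate the amplifiers, so in a long algorithm we halve all charges after every second Hadamard gate. An ordinary divider would bring back an error of order $\delta$. Instead, we divide approximately and retain the exact remainder. Let $a$ hold a charge $q$, with $b$ and $c$ empty. We connect $a$ and $b$ in parallel, which is a balance that moves $z=qC_b/(C_a+C_b)$ to $b$. Here $C_a$ and $C_b$ are the ratios of charge to voltage at the balance point, and we count any top-plate strays as part of their tolerance. We then transfer $b$ to $c$ with a plus sign and to $a$ with a minus sign. This leaves $z$ on $c$, while $a$ holds
\begin{equation}
q-2z=\epsilon q,\qquad \epsilon=\frac{C_a-C_b}{C_a+C_b},\qquad|\epsilon|\le\delta .
\end{equation}
Each such round conserves $q_a+2q_c$ and multiplies $q_a$ by a factor of magnitude at most $\delta$. After $r$ rounds we discharge $a$, and
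\begin{equation}
|2q_c-q|\le\delta^r|q| .
\label{half}
\end{equation}

To bound the error of a whole algorithm, consider the vector of all $4N$ charges, divided by $q_0$ and by the known factors of $\sqrt2$ and $1/2$. The gates act on it as orthogonal matrices, and its ideal length is 1. By Eq.~(\ref{half}), a halving changes it by at most $\delta^r$ times its length. Its distance $\Delta$ from the ideal vector therefore grows to at most $\Delta+\delta^r(1+\Delta)$ at each of the $\lfloor h/2\rfloor$ halvings. The map~(\ref{code}) has norm $\sqrt2$, since the real and imaginary parts of $(1,\zeta,\zeta^2,\zeta^3)$ are orthogonal vectors of length $\sqrt2$. \textit{For any number of qubits and any $\delta<1$, the output $\Psi$ in these units satisfies}
\begin{equation}
\big\|\Psi-U|0\dots0\rangle\big\|\le\sqrt2\left[(1+\delta^r)^{h/2}-1\right].
\label{main}
\end{equation}
The right side is at most $\sqrt2\,h\delta^r$ when $h\delta^r\le2$, and the algorithm takes at most $(r+3)h$ parallel steps. The overhead $r$ is thus logarithmic in the length of the algorithm and in the inverse of the allowed error. For example, with 10\% capacitors and $r=12$, tolerance contributes less than $1.5\times10^{-6}$ to the error after a million Hadamard gates.

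This error can be removed entirely if we allow $O(N)$ steps per rescaling. When all charges pass in turn through the same linear capacitors $a$ and $b$, each is multiplied by the same factor $(1-\epsilon^r)/2$, which disappears on normalization.

One may ask whether a better sequence could halve a charge exactly, or converge faster. Consider any fixed sequence of steps on any number of linear capacitors, with unlimited transfers and with $r$ balances that each sense at most $\ell$ voltages. Suppose it starts with $q$ on one capacitor and nothing on the others, and leaves $fq$ on an output capacitor. \textit{Then for some capacitances within the tolerance,}
\begin{equation}
|2f-1|\ge\left(\frac{\delta}{6\ell}\right)^{r}.
\label{lower}
\end{equation}

To prove this, set $C=1$ and $S_j=1/C_j$. The charge passed in a step is
\begin{equation}
z=-\frac1D\sum_j\tau_jS_jq_j,\qquad D=\sum_j\tau_j\sigma_jS_j ,
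\end{equation}
where $D$ must be nonzero for the step to be defined. In a transfer, the single $S_j$ cancels and the step is an integer matrix. Hence $f=P/(D_1\cdots D_r)$, where the $D_i$ belong to the balances and $P$ is either zero or a homogeneous polynomial of degree $r$ in the $S_j$ with integer coefficients. It follows that
\begin{equation}
2f-1=\frac{W}{D_1\cdots D_r},\qquad W=2P-D_1\cdots D_r .
\end{equation}
The coefficients of each $D_i$ are 0 or $\pm1$, so $D_i$ is nonzero modulo 2. A product of nonzero polynomials over a field is nonzero, so $W$ is nonzero modulo 2 as well. It therefore contains a monomial $\prod_jS_j^{a_j}$, with $\sum_ja_j=r$, whose coefficient $A$ satisfies $|A|\ge1$.

Now put $S_j=1+\delta'\cos x_j$ with $\delta'=\delta/(1+\delta)$. These values are within the tolerance for all real $x_j$. Every other monomial of degree $r$ has some exponent smaller than the corresponding $a_j$, so the Fourier coefficient of $\exp(i\sum_ja_jx_j)$ in $W$ is $A(\delta'/2)^r$. Thus $|W|\ge(\delta'/2)^r$ at some point. Since $|D_i|\le\ell(1+\delta')$ and $\delta'/(1+\delta')\ge\delta/3$, Eq.~(\ref{lower}) follows. Exact halving by such sequences is impossible, and the power of $\delta$ in Eq.~(\ref{half}) is the best available.

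\smallskip
\noindent\textbf{III. Grover's Search Algorithm}

We turn next to the search for $k$ special states among $N$, with $0<k<N$. GSA starts from the equal superposition $s$. It alternates an oracle, which reverses the sign of the special amplitudes, with the diffusion operator $2ss^{\mathsf T}-I$. The ASP is the fraction of the total squared amplitude that lies on the special states. The gates of Sec.~II can run this algorithm, but a dedicated circuit is much smaller.

It is useful to see first what happens to a summing network as it grows. In Ref.~\cite{feldman}, diffusion is performed by $N$ summers with $N$ inputs each, and the same gate serves for every iteration. Take $k=1$, and suppose the network is perfect except that the summer of one non-special line has a gain too large by a fixed factor $\gamma=1+\delta$. The signal stays in the space spanned by the special line, the normalized sum of the $N-2$ ordinary lines, and the faulty line. With $\nu=N^{-1/2}$, we have $s=(\nu,\sqrt{1-2\nu^2},\nu)$ in this basis, and one iteration is
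\begin{equation}
\begin{bmatrix}1&2\nu&0\\-2\nu&1&2\nu\\0&2\gamma\nu&-\gamma\end{bmatrix}+O(\nu^2).
\end{equation}
This matrix has a simple eigenvalue $\lambda=-\gamma+O(\nu)$. Its right eigenvector is $(0,0,1)+O(\nu)$, and its left eigenvector is $w=(0,-2\gamma\nu/(1+\gamma),1)+O(\nu^2)$. The initial amplitude of this mode is $w\cdot s=-\nu\delta/(2+\delta)$, up to $O(\nu^2)$. On the complementary invariant plane, which is orthogonal to $w$, the matrix acts as $I+O(\nu)$. The part of the signal in that plane therefore stays bounded over the required $t\approx\pi/(4\nu)$ iterations, while $\nu|\lambda|^t$ diverges as $N\rightarrow\infty$. The faulty mode dominates, and the ASP is $O(1/N)$. \textit{Without trimming, no fixed tolerance guarantees success for all $N$ in this architecture.}

Our circuit is a string of $N$ data capacitors in series, one for each CBS. We take them to be linear for now. The string also contains a reference capacitor that the oracle never touches. Together with a helper capacitor $b$, one amplifier, and $O(N)$ switches, this is all the analog hardware required.

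The first step of GSA is to prepare the equal superposition. We discharge all capacitors and pass a charge $q_0$ through the string. Each capacitor in it then holds $q_0$, regardless of its value. The second step is the oracle, which exchanges the two terminals of every special capacitor and so reverses the sign of its charge.

The third step, diffusion, is a voltage inversion \cite{fettweis} applied to the whole string. With the empty helper in the loop, we withdraw charge until the total voltage of the data capacitors vanishes. The condition $\sum_jS_j(q_j-z)=0$ shows that the helper collects the weighted mean
\begin{equation}
\mu=\frac1S\sum_{j=1}^NS_jq_j,\qquad S=\sum_{j=1}^NS_j ,
\end{equation}
where again $S_j=1/C_j$. We then reverse the helper and transfer its charge, which withdraws $\mu$ a second time:
\begin{equation}
q_j\rightarrow q_j-2\mu .
\label{diff}
\end{equation}
For equal capacitors, this is Grover's diffusion operator up to an overall sign. For unequal capacitors, it is still an exact reflection in the norm $\|q\|^2=\sum_jS_jq_j^2/S$, whose square is proportional to the stored energy.

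Because one current flows through the entire string, all special capacitors carry a common charge $m$. All the others, including the reference, carry a common charge $u$. Define
\begin{equation}
p=\sin^2\theta=\frac1S\sum_{j\ \rm special}S_j ,\qquad 0<\theta<\frac\pi2 .
\end{equation}
With $\kappa=(1+\delta)/(1-\delta)$, we have $k/(\kappa N)\le p\le\kappa k/N$. Suppose that $(m\sin\theta,u\cos\theta)=q_0(\sin\phi,\cos\phi)$, as is initially the case with $\phi=\theta$. After the oracle, $\mu=q_0\cos(\phi+\theta)$, and Eq.~(\ref{diff}) turns this pair into $-q_0(\sin(\phi+2\theta),\cos(\phi+2\theta))$. After $t$ iterations, therefore,
\begin{equation}
\begin{aligned}
m&=(-1)^tq_0\,\frac{\sin[(2t+1)\theta]}{\sin\theta},\\
u&=(-1)^tq_0\,\frac{\cos[(2t+1)\theta]}{\cos\theta}.
\end{aligned}
\label{orbit}
\end{equation}
This is the rotation of amplitude amplification \cite{brassard}. All $N$ component errors have been absorbed into the single angle $\theta$.

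We do not need to know this angle in order to stop. Just after oracle call number $T$, the voltage across the data capacitors is $S\mu=(-1)^{T-1}Sq_0\cos2T\theta$. We stop at the first call for which this voltage vanishes or fails to alternate in sign. That happens at
\begin{equation}
T=\left\lceil\frac{\pi}{4\theta}\right\rceil\le\left\lceil\frac\pi4\sqrt{\frac{\kappa N}{k}}\,\right\rceil .
\label{calls}
\end{equation}
In place of the last diffusion, we pass current through the string until the reference capacitor is empty. This subtracts $u$ from every charge, and so it empties all non-special capacitors at once. By Eq.~(\ref{orbit}) with $t=T-1$, followed by the last oracle call, each special capacitor is left with
\begin{equation}
q_{\rm out}=-m-u=(-1)^Tq_0\,\frac{\sin2T\theta}{\sin\theta\cos\theta}.
\label{out}
\end{equation}

Let $\eta=p\,q_{\rm out}^2/q_0^2$ be the final energy of the special capacitors divided by the initial energy of all the data capacitors. If $p<1/2$, then $\pi/2\le2T\theta<\pi/2+2\theta<\pi$. Hence $\sin2T\theta>\cos2\theta=1-2p>0$, and
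\begin{equation}
\eta>\frac{(1-2p)^2}{1-p}\ge1-3p\ge1-\frac{3\kappa k}{N}.
\label{eta}
\end{equation}
If $p\ge1/2$, then $T=1$ and $|q_{\rm out}|=2q_0$, so $\eta>1-3p$ holds trivially. \textit{For every $N$, every unknown $k$, and every set of capacitances within a tolerance $\delta<1$, the search ends after the number of calls in Eq.~(\ref{calls}), with an ASP of exactly 100\% and with $\eta>1-3\kappa k/N$.}

Both conclusions are needed. The final subtraction is not unitary, and it would give a perfect ASP even after one oracle call, but with an output of only $2q_0$. Equation~(\ref{eta}) shows that for $k\ll N$ we also obtain the full Grover gain, $|q_{\rm out}|\approx q_0/\sqrt p$. Quantum versions of GSA can succeed with certainty too \cite{brassard,long}, but they use phases tuned to a known $\theta$.

The perfect ASP depends only on the fact that a loop current cannot change the difference between a non-special charge and the reference charge. It survives nonlinear capacitors, as well as noise and offsets in all the diffusion steps, provided that $q_{\rm out}\neq0$. If the initial discharge and the final null each leave an error of at most $e$ on a capacitor, every non-special output is at most $3e$, however many iterations are performed.

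This freedom allows two useful variants, in which Eq.~(\ref{diff}) becomes $q_j\rightarrow q_j-(1+\rho)\mu$ with $|\rho|\le1$. Such a step does not increase $\|q\|$ and differs from the exact reflection by $1-\rho$ in operator norm. The state just before the final subtraction is therefore within $T(1-\rho)q_0$ of its ideal value. By the Cauchy--Schwarz inequality, an error of norm $\Delta$ changes $q_{\rm out}$ by at most $\Delta/(\sin\theta\cos\theta)$. For any chosen $T$, the non-special outputs still vanish, and
\begin{equation}
|q_{\rm out}|\ge q_0\,\frac{\sin2T\theta-T(1-\rho)}{\sin\theta\cos\theta}.
\label{loss}
\end{equation}

In the first variant, diffusion is passive. We count the reference as one more non-special state and close the string through an inductor $L$, with total loop resistance $R$. The withdrawn charge obeys $L\ddot z+R\dot z+Sz=S\mu$, with $z(0)=\dot z(0)=0$. If $Q=\sqrt{LS}/R>1/2$ and we open the loop at the first zero of the current, then $z=(1+\rho)\mu$ with $\rho=\exp(-\pi/\sqrt{4Q^2-1})$. One untuned inductor thus replaces the entire summing network. The loop has only one resonance, so there are no frequencies to match. Equation~(\ref{loss}) gives nearly the full gain when $Q\gg T$.

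The second variant avoids the long string, which is sensitive to stray capacitance, at the price of $O(N+nr)$ steps per iteration. It uses only the two-op-amp transfers and the halving of Sec.~II. The initial charge is distributed by a transfer, and the oracle is implemented by transfers with negative sign. For diffusion, each data charge is transferred to the helper, and from there both back to its own capacitor and to a large accumulator cell. The accumulated sum is halved $n-1$ times with even $r$, and is then transferred with a minus sign to all data capacitors and the reference. Now $\mu$ is the unweighted mean, the norm has equal weights, and $p=k/N$. Each halving contributes a relative factor between $1-\delta^r$ and 1, so $0\le1-\rho\le2n\delta^r$. By Eq.~(\ref{loss}), $r=O(n)$ rounds give nearly the full gain.

\smallskip
\noindent\textbf{IV. Summary and Discussion}

These results are statements about a circuit model, and we have neither built nor simulated the circuits. They remove component values as a source of error. They do not remove leakage, dielectric absorption, charge injection, coupling between cells, thermal noise, or the finite gain and offset of amplifiers. If such effects perturb the charge vector by a relative amount of at most $\beta$ in each of $G$ gates and halvings, the argument for Eq.~(\ref{main}) gives the bound $\sqrt2\,[(1+\delta^r)^{h/2}(1+\beta)^G-1]$. The useful depth of a real device would thus be set by $\beta$, which has to be measured. The number of capacitors also remains proportional to $2^n$, and we claim no asymptotic speedup over digital computation.

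It is instructive to compare with the 3-qubit experiment of Ref.~\cite{feldman}. After one and two iterations, its measured ASPs were 79.4\% and 99.0\% for one special state, and 96.4\% and 72.3\% for two. The values for the ideal algorithm are 78.1\%, 94.5\%, 100\%, and 25\%. In our model, the gates of Sec.~II without rescaling return these four ideal values exactly, for any components. If the aim is instead to find the special state, the string replaces eight 8-input summers by ten capacitors and one amplifier. With 5\% capacitors, one special state, and a fixed choice of two oracle calls, Eq.~(\ref{out}) gives $q_{\rm out}=4(1-2p)q_0$. This lies between $2.90q_0$ and $3.09q_0$, and the other seven outputs are zero. The difference grows with size, since the worst-case ASP of the summing network tends to zero while that of the string remains 100\%.

In summary, storing amplitudes as charges makes a universal gate set independent of component values. Keeping the signals bounded costs a logarithmic number of extra steps, and our rescaling has the optimal order in the tolerance. The same principle gives a Grover search circuit with a linear number of capacitors, a single amplifier, and an exactly vanishing output on every non-special state.

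\end{document}
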